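\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\H{{\mathbb H}}
\def\1{{\bf 1}}
\def\ZZ{{\mathcal Z}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large \bf On killed stable processes as subordinate processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^D$ be the isotropic $\alpha$-stable process killed upon exiting an open set $D\subset\R^d$, and let $A_D$ be the corresponding restricted fractional Laplacian. The powers $A_D^\gamma$, $\gamma<1$, give the subordinate killed stable processes. We show that this family continues past $\gamma=1$: the semigroup $\exp(-sA_D^\gamma)$ preserves positivity for every open set $D$ if and only if $\gamma\le\min(2,2/\alpha)$. In particular, for $\alpha\ge1$ the restricted fractional Laplacian of any open set is the power $\alpha/2$ of a second order operator with a non-negative heat kernel.

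The underlying result holds for general symmetric Markov processes. The property of being subordinate to a positivity preserving semigroup, via a subordinator with Laplace exponent $\phi$, survives every killing if and only if $(a-b)/(\phi(a)-\phi(b))$ is a Bernstein function of two variables.

We characterize geometrically the open sets for which $X^D$ is obtained from another symmetric Markov process by stable subordination. When $D\ne\R^d$ is convex and $\gamma\le2$, we prove that $\exp(-sA_D^\gamma)$ is Markovian if and only if $\gamma\le 1/2+1/\alpha$.

As an application we obtain the backward Harnack inequality $t\,\partial_tp^D\le c\,p^D$ for the Dirichlet heat kernel of an arbitrary open set, with an arbitrary non-negative locally bounded potential, and we find the best dimension-free constant. It equals one for $\alpha\le1$.
\end{abstract}

\section{Introduction}\label{s:intro}

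Let $W$ be a Brownian motion in $\R^d$, $d\ge1$, with generator $\Delta$, and let $S$ be an independent $\alpha/2$-stable subordinator, $\alpha\in(0,2)$. The process $X_t=W(S_t)$ is the isotropic $\alpha$-stable process, and its generator is $-A$, where $A=(-\Delta)^{\alpha/2}$. Many properties of $X$ can be read off from the fact that its transition density is a mixture of Gaussian densities.

This description is lost in an open set $D$. If we kill $W$ upon exiting $D$ and then subordinate, we get the spectral fractional Laplacian. If we subordinate first and then kill, we get the killed stable process $X^D$, whose generator $-A_D$ is the restricted fractional Laplacian. The two operators have different eigenvalues, different eigenfunctions and different boundary behavior, see \cite{CS05, MN, SeV, SV03, SV08}.

Kim, Song and Vondra\v{c}ek \cite{KSV} connected them by the family
\begin{equation}\label{e:family}
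A_D^\gamma=\big((-\Delta)^{\alpha/2}_{\ |D}\big)^\gamma,\qquad 0<\gamma\le1,
\end{equation}
in which the order $\alpha\gamma$ is kept fixed, and studied how the potential theory depends on the parameters. They found that in smooth sets the jumping kernel decays at the boundary for $\gamma<1$, and that the boundary Harnack principle holds for $\gamma>1/2$ and fails for $\gamma\le1/2$. Their work led to a general theory of jumping kernels that decay at the boundary \cite{CKSV24}, and later of kernels that blow up there \cite{CKSV26a, CKSV26b}. In \cite{KSV} the restricted fractional Laplacian is an extreme member of the family: all of the subordination has been carried out before the killing.

In this paper we ask whether the subordination can be undone after the killing. In other words, is $X^D$ itself a subordinate process? The spectral theorem leaves only one symmetric candidate for the semigroup from which $X^D$ could be obtained via a $1/\gamma$-stable subordinator, namely
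$$
Q^{D,\gamma}_s:=\exp(-sA_D^\gamma),\qquad \gamma>1 .
$$
The question is whether this semigroup preserves positivity, and whether it is Markovian. Powers of a Markov generator with exponent greater than one usually have neither property.

Our first main result, Theorems \ref{t:positive} and \ref{t:failure}, is that
$$
Q^{D,\gamma}\text{ preserves positivity for every open set }D\quad\Longleftrightarrow\quad \gamma\le\gamma_*:=2\wedge\frac2\alpha .
$$
Thus for $\alpha\ge1$ the subordination can be undone completely. In every open set the transition density of $X^D$ has the form
$$
p^D(t,x,y)=\int_0^\infty q(s,x,y)\,\P(S_t\in ds),
$$
with the original subordinator $S$ and a non-negative heat kernel $q$. On test functions, the generator of $q$ is the Laplacian plus an integral operator with a non-negative kernel. For $1<\gamma<\gamma_*$ and bounded smooth $D$, the jumping kernel of $A_D^\gamma$ obeys the formula found in \cite{KSV} for $1/2<\gamma<1$. The exponent has now changed sign, so the kernel blows up at the boundary, cf.~Theorem \ref{t:jump}.

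The reason for this positivity has nothing to do with Euclidean space. In Theorem \ref{t:general} we consider general symmetric Markov processes and a general subordinator with Laplace exponent $\phi$. We show that being subordinate to a positivity preserving semigroup is inherited under all killings if and only if
$$
(a,b)\longmapsto\frac{a-b}{\phi(a)-\phi(b)}\qquad\text{is a Bernstein function of two variables.}
$$
The $\beta$-stable subordinator satisfies this condition exactly when $\beta\ge1/2$.

Our second main result says when $Q^{D,\gamma}$ is Markovian, so that $X^D$ is a subordinate process in the usual probabilistic sense. This depends on the geometry of $D$. Theorem \ref{t:geometry} gives a necessary and sufficient condition for it to happen with some $\gamma>1$: up to a polar set, the complement of $D$ has positive density at all scales, and the boundary layers of $D$ are thin. All bounded Lipschitz open sets qualify, and so do all the sets for which the Carleson estimate is proved in \cite{KSV}. The exterior of a ball does not. For convex sets we find the exact threshold, cf.~Theorem \ref{t:convex}: if $D\ne\R^d$ is convex and $\gamma\le2$, then
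$$
Q^{D,\gamma}\text{ is Markovian}\quad\Longleftrightarrow\quad\gamma\le\frac12+\frac1\alpha .
$$
The main ingredient is a sharp maximal inequality for Brownian motion observed on an arbitrary set of times, Proposition \ref{p:maximal}.

Our last main result, Theorem \ref{t:harnack}, concerns $p^D$ itself. For every open set $D$,
\begin{equation}\label{e:intro-harnack}
t\,\partial_tp^D(t,x,y)\le c_{\alpha/2}\,p^D(t,x,y),\qquad |\partial_t^np^D(t,x,y)|\le C^{n+1}n!\,t^{-n}p^D(t/2,x,y),
\end{equation}
where the constants depend only on $\alpha$. Here $c_{\alpha/2}=1$ for $\alpha\le1$ and $c_{\alpha/2}\le 2/(2-\alpha)$ in general, and $c_{\alpha/2}$ is the best constant valid in all dimensions. The same inequalities hold at the level of semigroups with a non-negative potential, and for every killed version of a symmetric process obtained by stable subordination. There is no such inequality for Brownian motion.

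The estimates of \cite{BGR, CKS} imply $p^D(2t,x,y)\le Cp^D(t,x,y)$ for bounded times in $\kappa$-fat sets, with a constant depending on the set and the dimension; see also \cite{ABR} for the parabolic theory in Lipschitz sets. The Li--Yau inequality of \cite{WZ} bounds $\partial_t\log u$ in the other direction for solutions on the whole space. The idea that subordination produces analyticity in time is classical, cf.~\cite{CK}. What is new in \eqref{e:intro-harnack} is that this idea is available after killing, with no assumption on $D$.

To our knowledge, the positivity and the Markov property of $Q^{D,\gamma}$ for $\gamma>1$ have not been studied before. The closest earlier results concern the classical superharmonicity of the first eigenfunction of $A_D$, proved for $\alpha=1$ in \cite{BK} and recently treated for general $\alpha$ in \cite{DFGP}. The mechanism in \cite{DFGP} is that a positive measure carried by $D^c$ produces a term of fixed sign in $D$ when a second non-local operator is applied to it. The same sign appears in Proposition \ref{p:form}. As a function of one variable, the quotient $(a-b)/(\phi(a)-\phi(b))$ plays a central role in the spectral theory on the half-line developed in \cite{Kw}. Our use of divided differences follows the pattern of Loewner's theory of operator monotone functions, cf.~\cite[Chapter V]{Bh}.

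Two questions are left open. For convex sets and $\alpha<2/3$ we do not treat the range $\gamma>2$, and we do not study the boundary Harnack principle for the new processes.

The paper is organized as follows. Section \ref{s:prelim} collects background material. Section \ref{s:general} treats general subordinators. In Section \ref{s:powers} we specialize to $A_D$ and estimate the jumping kernels, and in Section \ref{s:harnack} we prove \eqref{e:intro-harnack}. Section \ref{s:criterion} reduces the Markov property to the excessiveness of a negative moment of the exit time. This criterion is applied to convex sets in Section \ref{s:convex} and to general sets in Section \ref{s:geometry}. The last section shows that positivity fails for $\gamma>\gamma_*$.

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a^+=a\vee0$. The Lebesgue measure of $E$ is $|E|$, and $\delta_D(x)=\mathrm{dist}(x,D^c)$. The symbol $(u,v)$ stands for the integral of $uv$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants. The letters $c,C$ denote positive constants that may change from line to line, while $c_1,c_2,\dots$ are fixed within a proof. Open sets are assumed non-empty.

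\section{Preliminaries}\label{s:prelim}

An operator $Q$ on a real $L^2$ space is \emph{positivity preserving} if $u\ge0$ implies $Qu\ge0$, and \emph{Markovian} if $0\le u\le1$ implies $0\le Qu\le1$. An inequality such as $B\ge\eps$ for a self-adjoint operator is meant in the sense of quadratic forms.

Throughout, $\phi$ is an unbounded Bernstein function with $\phi(0)=0$, and $T$ is a subordinator with Laplace exponent $\phi$. Then $\phi$ is an increasing bijection of $[0,\infty)$, and both $\phi$ and $\phi^{-1}$ are real analytic on $(0,\infty)$. For a self-adjoint operator $L\ge0$, the spectral theorem gives
\begin{equation}\label{e:subord}
e^{-tL}=\int_{[0,\infty)} e^{-sB}\,\P(T_t\in ds),\qquad B=\phi^{-1}(L),
\end{equation}
and no other self-adjoint $B\ge0$ has this property.

\begin{defn}\label{d:sub}
The semigroup $(e^{-tL})$ is called $\phi$-subordinate if $e^{-s\phi^{-1}(L)}$ is positivity preserving for all $s>0$. When $\phi(\lambda)=\lambda^\beta$ we call it $\beta$-subordinate.
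\end{defn}

By subordination, if $(e^{-sL^\gamma})$ is positivity preserving or Markovian, then so is $(e^{-sL^{\gamma'}})$ for $0<\gamma'<\gamma$. We use this without further mention. Both properties also pass to limits by the next lemma.

\begin{lemma}\label{l:limit}
Let $L_n,L\ge0$ be self-adjoint operators on closed subspaces of $L^2$, and extend their semigroups by zero on the orthogonal complements. If $e^{-L_n}\to e^{-L}$ strongly, then $e^{-s\phi^{-1}(L_n)}\to e^{-s\phi^{-1}(L)}$ strongly for every $s>0$.
\end{lemma}
\pf We have $e^{-s\phi^{-1}(L)}=F(e^{-L})$, where $F(r)=\exp(-s\phi^{-1}(-\log r))$ and $F(0)=0$. The function $F$ is continuous on $[0,1]$, hence a uniform limit of polynomials.
\qed

Let $\eta^\beta_t(s)$ be the density at time $t$ of the $\beta$-stable subordinator, $\beta\in(0,1)$. We need the classical formulas (see \cite{Zo})
\begin{equation}\label{e:series}
\eta^\beta_t(s)=\sum_{n=1}^\infty\frac{(-t)^n}{n!\,\Gamma(-n\beta)}\,s^{-1-n\beta},\qquad
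\eta^{1/2}_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)},
\end{equation}
and Kanter's representation \cite{Ka}: with $m=1/(1-\beta)$, there is a positive random variable $\xi$ such that
\begin{equation}\label{e:kanter}
\eta^\beta_t(s)=\frac{\beta m}{s}\,\E\big[\xi t^ms^{-\beta m}\exp(-\xi t^ms^{-\beta m})\big].
\end{equation}
By \eqref{e:series} we can write
\begin{equation}\label{e:G}
\eta_t^\beta(s)=t\,\nu_\beta(s)\,G_\beta(ts^{-\beta}),\qquad \nu_\beta(s):=s^{-1-\beta}/|\Gamma(-\beta)|,
\end{equation}
where $G_\beta$ is entire, positive on $[0,\infty)$, and $G_\beta(0)=1$. Put
\begin{equation}\label{e:cbeta}
c_\beta:=\sup_{t>0}\ t\,\partial_t\log\eta^\beta_t(1).
\end{equation}
This is the smallest $c$ for which $t\mapsto t^{-c}\eta^\beta_t(s)$ is non-increasing, for one or equivalently all $s>0$. By \eqref{e:kanter} and \eqref{e:G}, $1\le c_\beta\le1/(1-\beta)$. Clearly $c_{1/2}=1$. For $\beta<1/2$ we have $\eta^\beta_t(s)=\int_0^\infty\eta^{1/2}_t(r)\eta^{2\beta}_r(s)\,dr$ and $\Gamma(-2\beta)<0$. Hence
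\begin{equation}\label{e:small-beta}
c_\beta=1,\qquad G_\beta\text{ is decreasing},\qquad G_\beta'(0)<0\qquad\text{for }\beta<1/2 .
\end{equation}

We turn to the stable process $X$. Let $P_t=e^{-tA}$ be its semigroup and $p(t,x,y)$ its transition density. For $a\in(0,2)$, let $j_a(z)={\mathcal A}_{d,a}|z|^{-d-a}$ be the L\'evy density of the isotropic $a$-stable process. It is well known that
\begin{equation}\label{e:free}
p(t,x,y)\asymp t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}},\qquad \P_0\Big(\sup_{s\le t}|X_s|\ge r\Big)\le Ctr^{-\alpha}.
\end{equation}
Let $\tau_D$ be the exit time from $D$ and $P^D_t=e^{-tA_D}$ the semigroup of $X^D$. It is strongly continuous on $L^1(D)$ and $L^2(D)$, and has a symmetric, jointly continuous density $p^D(t,x,y)$. If $D_n\uparrow D$, then $P^{D_n}_t\to P^D_t$ strongly on $L^2(\R^d)$. Set
$$
h_t(x):=\1_D(x)\,\P_x(\tau_D\le t),\qquad \kappa^D_a(x):=\int_{D^c}j_a(x-y)\,dy .
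$$
Thus $\kappa^D_\alpha$ is the killing function of $X^D$.

Let $u\in C_c^\infty(D)$. Then $u$ is in the domain of $A_D$ and $A_Du=\1_DAu$. Moreover $|Au(x)|\le C(1+|x|)^{-d-\alpha}$, $A^2u\in L^1(\R^d)$ and $\int_{\R^d}Au=0$. So $(\1_D,Au)=-\int_{D^c}Au=(\kappa^D_\alpha,u)$. Integrating the identity $u-P^D_tu=\int_0^tP^D_sA_Du\,ds$ over $D$, we get
\begin{equation}\label{e:h}
(h_t,u)=t(\kappa^D_\alpha,u)-\int_0^t(h_s,Au)\,ds,\qquad\text{and hence}\qquad\lim_{t\to0}\frac{(h_t,u)}t=(\kappa_\alpha^D,u).
\end{equation}

\section{Killing of subordinate semigroups}\label{s:general}

Define
$$
\Lambda_\phi(a,b):=\frac{a-b}{\phi(a)-\phi(b)},\qquad\Lambda_\phi(a,a):=\frac1{\phi'(a)},\qquad a,b>0 .
$$
This function is positive, symmetric and real analytic. A smooth function $\Lambda\ge0$ on $(0,\infty)^2$ is a \emph{Bernstein function of two variables} if $(-1)^{i+j}\partial_a^i\partial_b^j\Lambda\le0$ whenever $i+j\ge1$. By \cite[Chapter 4]{Bo}, a symmetric $\Lambda$ has this property if and only if
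\begin{equation}\label{e:LK}
\Lambda(a,b)=k_0+k_1(a+b)+\int(1-e^{-as-bt})\,\mu(ds,dt),
\end{equation}
where $k_0,k_1\ge0$ and $\mu$ is a symmetric measure on $[0,\infty)^2\setminus\{0\}$ that integrates $1\wedge(s+t)$.

Let $\ZZ$ be the set of bounded self-adjoint operators $B$ on $L^2$ such that $(Bu,v)\le0$ whenever $u,v\ge0$ and $uv=0$. It is a norm closed convex cone. By the first Beurling--Deny criterion, a bounded self-adjoint $B$ belongs to $\ZZ$ if and only if $e^{-sB}$ is positivity preserving for all $s>0$.

\begin{lemma}\label{l:flow}
Suppose that $\Lambda_\phi$ is a Bernstein function of two variables. Let $B_0\in\ZZ$ satisfy $B_0\ge\eps>0$, and let $V$ be the operator of multiplication by a bounded non-negative function. Then $B_r:=\phi^{-1}(\phi(B_0)+rV)$ belongs to $\ZZ$ for all $r\ge0$.
\end{lemma}
\pf We show that $B_r$ solves a differential equation whose vector field takes $\ZZ$ into $\ZZ$. With $k_0,k_1,\mu$ from \eqref{e:LK}, define for bounded self-adjoint $B\ge\eps/2$
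$$
\Psi(B):=k_0V+k_1(BV+VB)+\int\big(V-e^{-sB}Ve^{-tB}\big)\,\mu(ds,dt).
$$
The integrand has norm at most $\|V\|\,(2\wedge(s+t)\|B\|)$, so $\Psi(B)$ is a bounded self-adjoint operator. Since $\|e^{-sB}-e^{-sB'}\|\le se^{-\eps s/2}\|B-B'\|$, the map $\Psi$ is Lipschitz on $\{B\ge\eps/2\}$.

Suppose that $B\in\ZZ$, $u,v\ge0$ and $uv=0$. Then $(Vu,v)=0$, $(BVu,v)\le0$, $(Bu,Vv)\le0$ and $(e^{-sB}Ve^{-tB}u,v)\ge0$. Therefore
\begin{equation}\label{e:cone}
B\in\ZZ,\ B\ge\eps/2\quad\Longrightarrow\quad\Psi(B)\in\ZZ .
\end{equation}

By the holomorphic functional calculus, the derivative of $r\mapsto\phi^{-1}(\phi(B)+rV)$ at $r=0$ exists in norm and equals
$$
\frac1{2\pi i}\oint\phi^{-1}(z)\,(z-\phi(B))^{-1}V(z-\phi(B))^{-1}\,dz .
$$
This expression is norm continuous in $B$. If $B=\sum_ka_kE_k$ has finite spectrum, with spectral projections $E_k$, the residue theorem gives the Daletskii--Krein formula
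\begin{equation}\label{e:DK}
\frac d{dr}\Big|_{r=0}\phi^{-1}(\phi(B)+rV)=\sum_{k,l}\Lambda_\phi(a_k,a_l)\,E_kVE_l .
\end{equation}
By \eqref{e:LK} the right-hand side is $\Psi(B)$. Operators with finite spectrum are norm dense, so the derivative equals $\Psi(B)$ for all bounded $B\ge\eps$. Since $\phi(B_0)+rV\ge\phi(\eps)$, we have $B_r\ge\eps$. It follows that
$$
\frac d{dr}B_r=\Psi(B_r),\qquad r\ge0 .
$$

Assume that $B_{r_0}\in\ZZ$. On a short interval $[r_0,r_1]$ the Picard iterates
$$
B^{(0)}_r=B_{r_0},\qquad B^{(n+1)}_r=B_{r_0}+\int_{r_0}^r\Psi(B^{(n)}_\rho)\,d\rho
$$
stay within distance $\eps/2$ of $B_{r_0}$ and converge to $B_r$. By \eqref{e:cone} they all lie in $\ZZ$. Thus $B_r\in\ZZ$ on $[r_0,r_1]$. As $\{r: B_r\in\ZZ\}$ is closed and contains $0$, the lemma follows.
\qed

In the next theorem, a \emph{symmetric Hunt process} is a Hunt process $Z$ associated with a regular symmetric Dirichlet form $(\EE,\FF)$ on $L^2(M)$, as in \cite{FOT}. For an open set $D\subset M$ and a locally bounded Borel function $V:D\to[0,\infty)$, let
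$$
P^{D,V}_tu(x):=\E_x\Big[\exp\Big(-\int_0^tV(Z_s)\,ds\Big)u(Z_t);\ t<\tau_D\Big],\qquad u\in L^2(D).
$$

\begin{thm}\label{t:general}
The following statements are equivalent.
\begin{itemize}
\item[\rm (i)] $\Lambda_\phi$ is a Bernstein function of two variables.
\item[\rm (ii)] If the semigroup of a symmetric Hunt process is $\phi$-subordinate, then so is $(P^{D,V}_t)$ for all $D$ and $V$.
\item[\rm (iii)] If $Z$ is obtained by subordinating a symmetric, possibly killed, Markov chain on a finite set $M$ via $T$, then $(P^{M,V}_t)$ is $\phi$-subordinate for all $V$.
\end{itemize}
\end{thm}
\pf (i)$\Rightarrow$(ii). Let $-L$ be the generator and $B=\phi^{-1}(L)$. The resolvent of $B$ is positivity preserving, so
$$
B^{[n]}:=n^{-1}+nB(n+B)^{-1}=n^{-1}+n-n^2(n+B)^{-1}\in\ZZ,\qquad B^{[n]}\ge n^{-1}.
$$
First let $D=M$ and let $V$ be bounded. By Lemma \ref{l:flow}, the semigroup of $\phi(B^{[n]})+V$ is $\phi$-subordinate. Since $\phi(\lambda+1)\le\phi(\lambda)+\phi(1)$, dominated convergence gives $\phi(B^{[n]})u\to Lu$ for $u$ in the domain of $L$. Hence $\phi(B^{[n]})+V\to L+V$ in the strong resolvent sense, and Lemma \ref{l:limit} applies.

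In general, choose compact sets $K_j$ with $K_j\subset\mathrm{int}\,K_{j+1}$ and $\bigcup K_j=D$. Apply the previous case to the potentials $V\1_{K_j}+n\1_{M\setminus K_j}$. As $n\to\infty$, their forms increase to $\EE(u,u)+(Vu,u)$ with domain
$$
\FF_j:=\{u\in\FF:\ u=0\text{ a.e. on }M\setminus K_j\}.
$$
The spaces $\FF_j$ increase and lie in the form domain of $(P^{D,V}_t)$. Their union contains $\FF\cap C_c(D)$, which is a core for that form by \cite[Theorems 4.4.3 and 6.1.2]{FOT}. By the monotone convergence theorems for closed forms that need not be densely defined \cite{Si}, the semigroups converge strongly as $n\to\infty$ and then $j\to\infty$, and the final limit is $P^{D,V}_t$. Two applications of Lemma \ref{l:limit} give (ii).

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Fix $c>0$ and expand $\Lambda_\phi(c-x,c-y)=\sum\lambda_{kl}x^ky^l$ near the origin. Concavity of $\phi$ gives $\lambda_{10}=\lambda_{01}\le0$. Let $i,j\ge0$ with $i+j\ge2$. Take $M=\{-i,\dots,j\}$, let $N$ be the adjacency matrix of this path, and put $B=c-\eps N$ and $V=\1_{\{0\}}$. For small $\eps>0$, $-B$ generates a killed symmetric chain.

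By (iii), the off-diagonal entries of $\phi^{-1}(\phi(B)+rV)$ are non-positive for $r\ge0$. The entry $(-i,j)$ vanishes at $r=0$, so its derivative there is non-positive. Formula \eqref{e:DK} holds for every $\phi$, and shows that this derivative equals
$$
\sum_{k,l}\lambda_{kl}\,\eps^{k+l}N^k(-i,0)N^l(0,j)=\lambda_{ij}\eps^{i+j}+O(\eps^{i+j+1}).
$$
Thus $\lambda_{ij}\le0$ whenever $i+j\ge1$.

The function $x\mapsto\Lambda_\phi(c-x,c-x)$ is real analytic for $x<c$, and its Taylor coefficients of positive order at $0$ are non-positive. By Pringsheim's theorem its Taylor series has radius of convergence at least $c$. Since the $\lambda_{kl}$ with $k+l\ge1$ have one sign, the double series converges absolutely on $(-c,c)^2$. By analyticity it represents $\Lambda_\phi(c-x,c-y)$ there. Hence the derivatives of $\Lambda_\phi$ have the required signs on $(0,c]^2$, and $c$ is arbitrary.
\qed

\begin{example}\label{ex:phi}{\rm
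(a) Suppose that $f=\phi^{-1}$ has the form
$$
f(\lambda)=a_1\lambda+a_2\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\Pi(dr),
$$
with $a_1,a_2\ge0$ and $\int(r\wedge r^2)\,\Pi(dr)<\infty$. This means that $T$ is the first passage process of a L\'evy process with no positive jumps and non-negative mean. Then
$$
\Lambda_\phi(a,b)=a_1+a_2(\phi(a)+\phi(b))+\int_0^\infty\!\!\int_0^r\big(1-e^{-s\phi(a)-(r-s)\phi(b)}\big)\,ds\,\Pi(dr).
$$
The exponential is the Laplace transform of a probability measure on $[0,\infty)^2$, so (i) holds. This covers $\phi(\lambda)=(\lambda+\theta)^\beta-\theta^\beta$ with $\theta\ge0$ and $1/2\le\beta<1$.

(b) For $\phi(\lambda)=\lambda^\beta$, Taylor's formula gives $\partial_a\partial_b\Lambda_\phi(1,1)=(1-\beta)(1-2\beta)/(6\beta)$. So (i) fails for $\beta<1/2$.
}\end{example}

Since a $\beta$-subordinate semigroup with $\beta<1/2$ is also $1/2$-subordinate, we obtain the following.

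\begin{corollary}\label{c:stable}
If the semigroup of a symmetric Hunt process is $\beta$-subordinate, $0<\beta<1$, then $(P^{D,V}_t)$ is $(\beta\vee\frac12)$-subordinate for all $D$ and $V$.
\end{corollary}

\section{Positivity and jumping kernel estimates}\label{s:powers}

We return to the stable process. Recall that $Q^{D,\gamma}_s=\exp(-sA_D^\gamma)$ and $\gamma_*=2\wedge(2/\alpha)$.

\begin{thm}\label{t:positive}
Let $D\subset\R^d$ be any open set and $1<\gamma\le\gamma_*$. Then $Q^{D,\gamma}$ is positivity preserving. It has a symmetric, jointly continuous kernel $q\ge0$ satisfying the Chapman--Kolmogorov equation, and
\begin{equation}\label{e:mixture}
p^D(t,x,y)=\int_0^\infty q(s,x,y)\,\eta^{1/\gamma}_t(s)\,ds\qquad\text{for all }t>0,\ x,y\in D.
\end{equation}
\end{thm}
\pf Since $\alpha\gamma\le2$, the semigroup $(P_t)$ is $1/\gamma$-subordinate. Since $1/\gamma\ge1/2$, Corollary \ref{c:stable} gives the first claim.

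Let $E(d\lambda)$ be the spectral resolution of $A_D$. By the Chapman--Kolmogorov equation and continuity of $p^D$, the map $x\mapsto p^D(\eps,x,\cdot)$ is continuous into $L^2(D)$, and
$$
\mu_{x,y}(d\lambda):=e^{2\eps\lambda}\big(E(d\lambda)p^D(\eps,x,\cdot),\,p^D(\eps,y,\cdot)\big)
$$
does not depend on $\eps>0$. For every $t>0$ we have $p^D(t,x,y)=\int e^{-t\lambda}\mu_{x,y}(d\lambda)$, with absolute convergence. As $e^{2\lambda-s\lambda^\gamma}$ is bounded, $q(s,x,y):=\int e^{-s\lambda^\gamma}\mu_{x,y}(d\lambda)$ is a continuous kernel of $Q^{D,\gamma}_s$ that satisfies the Chapman--Kolmogorov equation. It is non-negative by the first claim, and \eqref{e:mixture} follows from Fubini's theorem.
\qed

If $Q^{D,\gamma}$ is Markovian, then Fatou's lemma gives $\int_Dq(s,x,y)\,dy\le1$ for every $x$. In that case $q$ is the transition density of a Markov process in $D$, and by \eqref{e:mixture} its $1/\gamma$-stable subordinate has the transition density of $X^D$.

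We next identify the action of $A_D^\gamma$ on test functions. For $x,y\in D$ let
$$
K_\gamma(x,y):=\frac1{\Gamma(-\gamma)}\int_0^\infty\big(p-p^D\big)(t,x,y)\,\frac{dt}{t^{1+\gamma}},\qquad 1<\gamma<2,
$$
and $K_2(x,y):=\int_{D^c}j_\alpha(x-z)j_\alpha(z-y)\,dz$. These kernels are non-negative, because $\Gamma(-\gamma)>0$ for $1<\gamma<2$.

\begin{prop}\label{p:form}
For $1<\gamma\le2$ and $u,v\in C_c^\infty(D)$,
$$
(A_D^{\gamma/2}u,A_D^{\gamma/2}v)=\big((-\Delta)^{\alpha\gamma/2}u,v\big)-\int_D\int_DK_\gamma(x,y)u(x)v(y)\,dx\,dy .
$$
\end{prop}
\pf For $\gamma=2$ the left-hand side is $(Au,Av)-\int_{D^c}Au\,Av$. For $\gamma<2$ apply
\begin{equation}\label{e:power}
\lambda^\gamma=\frac1{\Gamma(-\gamma)}\int_0^\infty(e^{-t\lambda}-1+t\lambda)\,\frac{dt}{t^{1+\gamma}}
\end{equation}
to $A_D$ and to $A$, and subtract, using $(A_Du,v)=(Au,v)$.
\qed

So for $1<\gamma<\gamma_*$ the jumping kernel of $A_D^\gamma$ is $J_\gamma(x,y):=j_{\alpha\gamma}(x-y)+K_\gamma(x,y)$. The following estimate has the same form as the one in \cite[Section 8]{KSV} for $1/2<\gamma<1$.

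\begin{thm}\label{t:jump}
Let $1<\gamma<\gamma_*$ and let $D$ be a bounded $C^{1,1}$ open set. Then
$$
J_\gamma(x,y)\asymp\left(\frac{\delta_D(x)\wedge\delta_D(y)}{|x-y|}\wedge1\right)^{\alpha(1-\gamma)}\frac1{|x-y|^{d+\alpha\gamma}},\qquad x,y\in D .
$$
The upper bound holds in every open set.
\end{thm}
\pf Put $\delta=\delta_D(x)\wedge\delta_D(y)$ and $r=|x-y|$. We first show that
\begin{equation}\label{e:difference}
(p-p^D)(t,x,y)\le C\,(1\wedge t\delta^{-\alpha})\,p(t,x,y).
\end{equation}
We may assume that $t\le\delta^\alpha$. Splitting at time $t/2$, we bound the left-hand side by $I(x,y)+I(y,x)$, where $I(x,y)=\E_x[p(t-\tau_D,X_{\tau_D},y);\tau_D\le t/2]$. Let $F=\{z:\delta_D(z)<t^{1/\alpha}/2\}$. For $w\in D^c$ and $s\in[t/2,t]$, \eqref{e:free} gives $p(s,w,y)\le C\int_Fp(s,w,z)p(t,z,y)\,dz$. It also gives $p(t,x,z)\wedge p(t,z,y)\le Cp(t,x,y)$. Hence
$$
I(x,y)\le C\int_Fp(t,x,z)p(t,z,y)\,dz\le Cp(t,x,y)\int_F\big(p(t,x,z)+p(t,y,z)\big)\,dz .
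$$
Both $x$ and $y$ are at distance at least $\delta/2$ from $F$, and \eqref{e:difference} follows. Consequently
$$
K_\gamma(x,y)\le Cr^{-d-\alpha}\int_0^\infty\big(1\wedge t(\delta\wedge r)^{-\alpha}\big)t^{-\gamma}\,dt=Cr^{-d-\alpha}(\delta\wedge r)^{\alpha(1-\gamma)},
$$
which proves the upper bound.

By \cite[Theorem 1.1]{CKS}, $p^D(t,x,y)\le C\delta^{\alpha/2}t^{-1/2}p(t,x,y)$ for $t\le\mathrm{diam}(D)^\alpha$. So there is $c_1>1$ such that $(p-p^D)(t,x,y)\ge ctr^{-d-\alpha}$ for $c_1\delta^\alpha\le t\le r^\alpha$. If $2c_1\delta^\alpha\le r^\alpha$, integration over $[c_1\delta^\alpha,2c_1\delta^\alpha]$ gives the lower bound. Otherwise it follows from $J_\gamma(x,y)\ge j_{\alpha\gamma}(x-y)$.
\qed

\section{Backward Harnack inequality}\label{s:harnack}

Recall the constant $c_\beta$ from \eqref{e:cbeta}. It equals $1$ for $\beta\le1/2$ and is at most $1/(1-\beta)$.

\begin{thm}\label{t:harnack}
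Suppose that the semigroup of a symmetric Hunt process is $\beta$-subordinate, $0<\beta<1$. Let $D$ and $V$ be as in Section \ref{s:general}, let $u,v\in L^2(D)$ be non-negative, and put $F(t)=(P^{D,V}_tu,v)$.
\begin{itemize}
\item[\rm (i)] $tF'(t)\le c_\beta F(t)$. Equivalently, $F(t)\le(t/s)^{c_\beta}F(s)$ for $0<s<t$.
\item[\rm (ii)] There is $C=C(\beta)$ such that $|F^{(n)}(t)|\le C^{n+1}n!\,t^{-n}F(t/2)$ for all $n\ge0$ and $t>0$.
\item[\rm (iii)] If $\beta\le1/2$, then $t\mapsto t^{-1/2}F(\sqrt t\,)$ is completely monotone.
\end{itemize}
For the isotropic $\alpha$-stable process, the same statements hold with $\beta=\alpha/2$ and $F(t)=p^D(t,x,y)$, for every open set $D$ and all $x,y\in D$.
\end{thm}
\pf We may replace $\beta$ by $\beta\vee\frac12$. By Corollary \ref{c:stable} and \eqref{e:subord}, or by \eqref{e:mixture} in the last case,
$$
F(t)=\int_0^\infty q(s)\,\eta^\beta_t(s)\,ds\qquad\text{with }q\ge0 .
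$$
Now (i) follows from \eqref{e:cbeta}, and (iii) from the formula for $\eta^{1/2}$ in \eqref{e:series}.

Let $m=1/(1-\beta)$. By \eqref{e:kanter}, $F$ extends holomorphically to the sector $|\arg z|<\pi/(2m)$, and there
$$
|F(z)|\le\frac{|z|^m}{\mathrm{Re}\,z^m}\,F\big((\mathrm{Re}\,z^m)^{1/m}\big).
$$
Choose $\eps=\eps(\beta)$ so that the disc $|z-t|\le\eps t$ lies in the sector, the quotient is at most $2$ on it, and $(\mathrm{Re}\,z^m)^{1/m}\in[t/2,2t]$ on it. By (i), $|F(z)|\le2\cdot4^{c_\beta}F(t/2)$ on this disc. Cauchy's estimates give (ii).
\qed

\begin{remark}{\rm
The constant in (i) is optimal for stable processes. Let $\alpha\le1$ and let $D$ be any open set. For non-zero, non-negative $u,v\in C_c^\infty(D)$ with disjoint supports, $(P^D_tu,v)/t$ has a positive limit as $t\to0$. So no constant below $1$ works.

Let $\alpha>1$, and suppose that (i) holds with a constant $c$ for $D=\R^d$ in all dimensions. For $0\le\psi\in C_c(0,\infty)$, the function $t^{-c}\,\E_0\psi(|X_t|^2/(2d))$ is then non-increasing. By the law of large numbers it tends to $t^{-c}\,\E\psi(S_t)$ as $d\to\infty$. Hence $t^{-c}\eta_t^{\alpha/2}(s)$ is non-increasing in $t$, and $c\ge c_{\alpha/2}$.
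}\end{remark}

\section{A criterion for the Markov property}\label{s:criterion}

In this section $D\ne\R^d$ and $1<\gamma<\gamma_*$. Put $\sigma:=\alpha(\gamma-1)$, and note that $0<\sigma<1$. Define
$$
g_D(x):=\int_0^\infty h_t(x)\,\frac{dt}{t^\gamma},\qquad w_D(x):=\int_0^\infty\P_x(\tau_D\le t,\ X_t\in D)\,\frac{dt}{t^{1+\gamma}}.
$$
Thus $g_D(x)=(\gamma-1)^{-1}\E_x[\tau_D^{1-\gamma}]$ on $D$, and $g_D=0$ on $D^c$. By \eqref{e:free},
\begin{equation}\label{e:g-upper}
g_D(x)\le C\delta_D(x)^{-\sigma},\qquad x\in D.
\end{equation}
Up to a constant factor, $g_D$ is $A_D^{\gamma-1}1$, the killing function of the subordinate killed process \eqref{e:family} with exponent $\gamma-1$. Formally $A_D^\gamma1$ is therefore a multiple of $A_Dg_D$, which explains the next result.

\begin{prop}\label{p:excessive}
The following are equivalent: {\rm (i)} $Q^{D,\gamma}$ is Markovian; {\rm (ii)} $g_D$ coincides a.e.\ with an excessive function of $X^D$; {\rm (iii)} $P^D_tg_D\le g_D$ a.e.\ for every $t>0$.
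\end{prop}
\pf We use the Hille--Phillips calculus. If $\widehat\mu$ is the Laplace transform of a finite signed measure $\mu$ on $[0,\infty)$, let $\widehat\mu(A_D)u=\int P^D_tu\,\mu(dt)$ for $u\in L^\infty(D)$. This calculus is multiplicative and agrees with the spectral calculus on $L^2\cap L^\infty$.

Let $U_n=(n+A_D)^{-1}$ and $R_\lambda=(\lambda+A_D^\gamma)^{-1}$. The latter belongs to the calculus. Indeed, $(\lambda+z^\gamma)^{-1}$ is the Laplace transform of the Mittag-Leffler kernel $t^{\gamma-1}E_{\gamma,\gamma}(-\lambda t^\gamma)$, which is $O(t^{-1-\gamma})$ at infinity because $\gamma<2$, cf.~\cite{GKMR}. By Theorem \ref{t:positive} and bounded convergence, $R_\lambda$ preserves positivity on $L^\infty(D)$. By scaling, the measures corresponding to $nU_n$ and $\lambda R_\lambda$ are approximate identities. So $nU_nu\to u$ and $\lambda R_\lambda u\to u$ weak-$*$ in $L^\infty(D)$ as $n,\lambda\to\infty$. Statement (i) is equivalent to $\lambda R_\lambda1\le1$ for all $\lambda>0$.

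Write $g=g_D$. By Tonelli's theorem, $U_ng=\int_0^\infty(I-P^D_t)U_n1\,t^{-\gamma}dt$. The function $(1-e^{-tz})/(n+z)$ is the transform of a measure of total variation at most $2(t\wedge n^{-1})$. Hence $U_ng$ is bounded, and it is obtained by applying $c_1z^{\gamma-1}/(n+z)$ to the function $1$, where $c_1=|\Gamma(1-\gamma)|$. Put $u_{m,n}:=(I-mU_m)U_ng$. Comparing transforms, we find
\begin{equation}\label{e:HP}
R_\lambda u_{m,n}=c_1U_mU_n(1-\lambda R_\lambda1),\qquad nU_ng-mU_mg=(n-m)u_{m,n}.
\end{equation}

If (iii) holds, then $u_{n,n}\ge0$. By \eqref{e:HP}, $(nU_n)^2(1-\lambda R_\lambda1)\ge0$. Letting $n\to\infty$ gives (i).

If (i) holds, then $\lambda R_\lambda u_{m,n}\ge0$, and $\lambda\to\infty$ gives $u_{m,n}\ge0$ a.e. So $nU_ng$ increases a.e.\ to a function $\widetilde g$. Since $nU_ng\ge nU_n(g\wedge k)\to g\wedge k$ weak-$*$ for each $k$, we have $\widetilde g\ge g$ a.e. Also $U_m\widetilde g=\lim_nnU_nU_mg=U_mg<\infty$. Therefore $\widetilde g=g$ a.e., and $mU_mg\le g$ a.e.\ for all $m$. The resolvent has a density, so $mU_mU_ng\le U_ng$ everywhere. It follows that the functions $nU_ng$ are excessive and increase everywhere. Their limit is excessive, which proves (ii).

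Finally, (ii) implies (iii) because $P_t^D$ has a density.
\qed

\begin{prop}\label{p:criterion}
Suppose that $\int_Dg_D(y)(1+|y|)^{-d-\alpha}dy<\infty$. Then for $0\le u\in C_c^\infty(D)$,
\begin{equation}\label{e:Ag}
\frac1\gamma(g_D,Au)=\int_0^\infty\big(t\kappa^D_\alpha-h_t,\,u\big)\frac{dt}{t^{1+\gamma}}=\big(\Gamma(-\gamma)\kappa^D_{\alpha\gamma}-w_D,\,u\big).
\end{equation}
The semigroup $Q^{D,\gamma}$ is Markovian if and only if $w_D\le\Gamma(-\gamma)\kappa^D_{\alpha\gamma}$ a.e.\ in $D$.
\end{prop}
\pf Write $g=g_D$. Since $(g,|Au|)<\infty$, the first equality follows from \eqref{e:h} and Fubini's theorem. Splitting $\{\tau_D\le t\}$ according to whether $X_t\in D$, we get
$$
(t\kappa^D_\alpha-h_t,u)=-\int_{D^c}(P_tu-u+tAu)\,dx-\int_Du(x)\,\P_x(\tau_D\le t,\ X_t\in D)\,dx .
$$
The $L^1$ norm of $P_tu-u+tAu$ is $O(t\wedge t^2)$. By \eqref{e:power}, the first term integrates against $t^{-1-\gamma}dt$ to $-\Gamma(-\gamma)\int_{D^c}A^\gamma u=\Gamma(-\gamma)(\kappa^D_{\alpha\gamma},u)$. This proves \eqref{e:Ag}. It remains to show that $Q^{D,\gamma}$ is Markovian if and only if $(g,Au)\ge0$ for all such $u$.

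If $Q^{D,\gamma}$ is Markovian, then $P^D_sg\uparrow g$ a.e.\ as $s\downarrow0$, by Proposition \ref{p:excessive}. Hence
$$
0\le\frac1t(g-P^D_tg,u)=\frac1t\int_0^t(P^D_sg,Au)\,ds\longrightarrow(g,Au),\qquad t\to0.
$$

Conversely, let $U$ be a relatively compact open subset of $D$, and let $g_\eps$ be a mollification of $g$. For small $\eps$ we have $Ag_\eps\ge0$ on $U$. Let $\chi\in C_c^\infty(\R^d)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline U$. Then $A(\chi g_\eps)\ge Ag_\eps\ge0$ on $U$. Dynkin's formula for $\chi g_\eps$ gives $g_\eps(x)\ge\E_x[g_\eps(X_t);t<\tau_U]$ for $x\in U$. Let $\eps\to0$, using Fatou's lemma, and then let $U\uparrow D$. We obtain $P^D_tg\le g$ a.e., and Proposition \ref{p:excessive} applies.
\qed

\section{Markov property in convex open sets}\label{s:convex}

We will show that, among convex sets, the ratio $w_D/\kappa^D_{\alpha\gamma}$ is largest for a half-space. In this section $W$ starts from $0$, $b$ is its first coordinate, and $\vartheta_r:=\inf\{t\ge0:b_t=r\}$.

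Let $K\ni0$ be a closed convex set, and put
$$
\rho(x):=\mathrm{dist}(x,K),\qquad v(t,r):=\P(\rho(W_t)>r),\quad t,r\ge0 .
$$
The function $\rho$ is convex. For $x\notin K$ its gradient $n(x)$ is a unit vector, and
\begin{equation}\label{e:support}
\rho(x+y)\ge\rho(x)+n(x)\cdot y,\qquad y\in\R^d .
\end{equation}

\begin{lemma}\label{l:distance}
For $t>0$ and $r\ge0$ we have $v(t,r)\ge\E[v(t-\vartheta_r,0);\ \vartheta_r<t]$. Equality holds if $K=\{x_1\le a\}$ with $a>0$.
\end{lemma}
\pf The case $r=0$ is trivial, so let $r>0$. By \eqref{e:support} and rotation invariance, for $s\ge0$ and $h>0$,
$$
v(s+h,r)\ge\P\big(\rho(W_s)>0,\ \rho(W_s)+n(W_s)\cdot(W_{s+h}-W_s)>r\big)=\E\,v\big(s,(r-b_h)^+\big).
$$
Take $h=2^{-k}t$, and let $\vartheta^h$ be the first multiple $ih$ with $b_{ih}\ge r$. The last display says that $v(t-ih,(r-b_{ih})^+)$, $0\le i\le2^k$, stopped at $\vartheta^h$, is a supermartingale. Hence $v(t,r)\ge\E[v(t-\vartheta^h,0);\vartheta^h<t]$. As $k\to\infty$, $\vartheta^h\to\vartheta_r$ a.s. Since $v(\cdot,0)$ is continuous on $(0,\infty)$, Fatou's lemma gives the inequality.

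For the half-space, $v(t,r)=\P(b_t>a+r)$, and equality is the strong Markov property at $\vartheta_r$.
\qed

\begin{prop}\label{p:maximal}
Let $N:\R^d\to[0,\infty)$ be convex and positively homogeneous of degree one. For every bounded non-empty set $R\subset[0,\infty)$ and every $q>0$,
$$
\E\sup_{t\in R}N(W_t)^q\le\theta_N\;\E\sup_{t\in R}(b_t^+)^q,\qquad\text{where }\ \theta_N:=\frac{\E N(W_1)^q}{\E(b_1^+)^q}.
$$
\end{prop}
\pf By path continuity and monotone convergence, we may assume that $R$ consists of points $0<t_1<\dots<t_k$. Let $K$ be as above, and let $\Omega_i$ be the event that $i$ is the last index with $W_{t_i}\notin K$. Then $\P(\Omega_k)=v(t_k,0)$. For $i<k$, \eqref{e:support} shows that on $\Omega_i$
$$
0<\rho(W_{t_i})\le-\max_{j>i}\ n(W_{t_i})\cdot(W_{t_j}-W_{t_i}).
$$
Given $W_{t_i}\notin K$, the right-hand side has the law of $-\max_{j>i}(b_{t_j}-b_{t_i})$. Let $\pi_i$ be the law of the positive part of this variable. By Lemma \ref{l:distance},
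\begin{align*}
\P(\Omega_i)&\le\int\big(v(t_i,0)-v(t_i,r)\big)\,\pi_i(dr)\\
&\le v(t_i,0)-\int\E[v(t_i-\vartheta_r,0);\vartheta_r<t_i]\,\pi_i(dr).
\end{align*}
Both inequalities are equalities when $K=\{x_1\le a\}$, $a>0$. Summing over $i$, we find a finite signed measure $\mu$ on $[0,t_k]$, depending only on $R$, such that
$$
\P(W_t\notin K\text{ for some }t\in R)\le\int\P(W_s\notin K)\,\mu(ds),
$$
with equality for these half-spaces. Take $K=\{N\le a\}$ and integrate against $qa^{q-1}da$ over $(0,\infty)$. Brownian scaling gives
$$
\E\sup_{t\in R}N(W_t)^q\le\E N(W_1)^q\int s^{q/2}\mu(ds),
$$
with equality for $N(x)=x_1^+$. This is the claim.
\qed

\begin{thm}\label{t:convex}
Let $D\ne\R^d$ be a convex open set and $0<\gamma\le2$. Then $Q^{D,\gamma}$ is Markovian if and only if $\gamma\le\gamma_c:=\frac12+\frac1\alpha$.
\end{thm}
\pf Note that $1<\gamma_c<2/\alpha$, and that the case $\gamma\le1$ is classical. In the first two steps we assume $1<\gamma<\gamma_*$ and put $q=\alpha\gamma$.

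For convex $D$, the coarea formula and the monotonicity of the perimeter of convex sets give $|\{y\in D\cap B(0,r):\delta_D(y)<s\}|\le Csr^{d-1}$. Since $\sigma<1$, \eqref{e:g-upper} shows that the integrability assumption of Proposition \ref{p:criterion} holds.

\smallskip\noindent
{\it Step 1: the half-space $\H=\{x_1<1\}$.} By scaling and translation invariance, $g_\H$ is a positive multiple of $\1_\H\delta_\H^{-\sigma}$, while $w_\H$ and $\kappa^\H_q$ are multiples of $\delta_\H^{-q}$. The classical formula for the action of $A$ on powers (cf.~\cite[Section 5]{BBC}) reads
$$
A\big(\1_\H\delta_\H^{-\sigma}\big)=\frac1\pi\,\Gamma(1-\sigma)\Gamma(\alpha+\sigma)\sin\Big(\pi\Big(\frac\alpha2+\sigma\Big)\Big)\,\delta_\H^{-\sigma-\alpha}\qquad\text{in }\H .
$$
The right-hand side is non-negative if and only if $\sigma\le1-\alpha/2$, that is, $\gamma\le\gamma_c$. By Proposition \ref{p:criterion},
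\begin{equation}\label{e:half}
Q^{\H,\gamma}\text{ is Markovian}\iff w_\H(0)\le\Gamma(-\gamma)\kappa^\H_q(0)\iff\gamma\le\gamma_c .
\end{equation}

\smallskip\noindent
{\it Step 2: comparison with the half-space.} Fix a point of $D$ and take it as the origin. Let $N$ be the Minkowski functional of $D$, so that $D=\{N<1\}$. The event $\{\tau_D\le t\}$ lies between $\{\sup_{s\le t}N(X_s)>1\}$ and $\{\sup_{s\le t}N(X_s)\ge1\}$. Put $\overline N=\sup_{s\le1}N(X_s)$. By scaling,
$$
w_D(0)=\int_0^\infty\P_0\big(N(X_1)<t^{-1/\alpha}\le\overline N\big)\frac{dt}{t^{1+\gamma}}=\frac1\gamma\,\E_0\big[\overline N^{\,q}-N(X_1)^q\big].
$$
Condition on the subordinator $S$ and use Proposition \ref{p:maximal} with $R=\{S_s:s\le1\}$. The conditional moments are finite, and $\E[N(W_{S_1})^q\,|\,S]=\theta_N\E[(b_{S_1}^+)^q\,|\,S]$. Since $x_1^+$ is the Minkowski functional of $\H$, we obtain $w_D(0)\le\theta_Nw_\H(0)$.

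In polar coordinates, both $\kappa^D_q(0)=\int_{\{N\ge1\}}j_q$ and $\E N(W_1)^q$ are multiples of the integral of $N^q$ over the unit sphere, with factors that do not depend on $N$. Hence $\kappa^D_q(0)=\theta_N\kappa_q^\H(0)$.

By \eqref{e:half}, if $\gamma\le\gamma_c$ then $w_D\le\Gamma(-\gamma)\kappa_q^D$ everywhere in $D$. So $Q^{D,\gamma}$ is Markovian whenever $\gamma\le\gamma_c$ and $\gamma<2$. If $\gamma_c\ge2$, then $Q^{D,2}_s$ is Markovian as the strong limit of $Q^{D,\gamma}_s$ when $\gamma\uparrow2$.

\smallskip\noindent
{\it Step 3: necessity.} Suppose that $Q^{D,\gamma}$ is Markovian and $\gamma_c<\gamma\le2$. Then $\gamma_c<\gamma_*$, and by decreasing $\gamma$ we may assume $\gamma_c<\gamma<\gamma_*$. Choose $z\in\partial D$ at which the supporting hyperplane is unique. The sets $n(D-z)$ increase to a half-space, and their semigroups are Markovian by scaling. By Lemma \ref{l:limit}, $Q^{\H,\gamma}$ is Markovian. This contradicts \eqref{e:half}.
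\qed

\begin{corollary}\label{c:exit}
Let $D\ne\R^d$ be a convex open set, and let $T$ be a $\beta$-stable subordinator with $\beta=\frac12\vee\frac{2\alpha}{2+\alpha}$. There is a symmetric Markov process $Y$ in $D$, independent of $T$, such that $Y(T_t)$ has the same transition density as $X^D$. In particular $\tau_D$ has the law of $(\zeta/T_1)^\beta$, where $\zeta$ is the lifetime of $Y$.

The exit time has a non-increasing density for all such $D$ and all starting points if and only if $\alpha\le2/3$.
\end{corollary}
\pf The first claim follows from Theorems \ref{t:positive} and \ref{t:convex} with $\gamma=1/\beta=2\wedge\gamma_c$. It gives $\P_x(\tau_D>t)=\P_x(\zeta>t^{1/\beta}T_1)$. If $\alpha\le2/3$, then $\beta=1/2$ and $T_1^{-1/2}$ is half-normal. So $\tau_D$ is a scale mixture of variables with decreasing densities.

Conversely, suppose that $t\mapsto\P_x(\tau_\H\le t)$ is concave for all $x\in\H$. By \eqref{e:h}, $(h_t,u)\le t(\kappa_\alpha^\H,u)$ for $0\le u\in C_c^\infty(\H)$. By Proposition \ref{p:criterion}, $Q^{\H,\gamma}$ is then Markovian for all $\gamma<\gamma_*$. Thus $\gamma_c\ge\gamma_*$, which means $\alpha\le2/3$.
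\qed

\section{Markov property in general open sets}\label{s:geometry}

We consider the following two scale invariant conditions on an open set $D\ne\R^d$. The first says that the complement has positive density, and the second that the boundary layers are thin.
\begin{itemize}
\item[\bf (E)] There is $c>0$ such that $|B(z,r)\setminus D|\ge cr^d$ for all $z\in D^c$ and $r>0$.
\item[\bf (T)] There are $\sigma_0>0$ and $C>0$ such that
$$
\int_D\frac{\delta_D(y)^{-\sigma_0}}{(\delta_D(x)+|x-y|)^{d+\alpha}}\,dy\le C\delta_D(x)^{-\alpha-\sigma_0},\qquad x\in D .
$$
\end{itemize}
Throughout this section $E:=D^c$ and $\omega(x,r):=r^{-d}|E\cap B(x,r)|$.

\begin{lemma}\label{l:hitting}
There are $\theta\in(0,1)$ and $c>0$, depending only on $d$ and $\alpha$, such that $\P_x(\tau_D\le r^\alpha)\ge c\,\omega(x,r)^\theta$ for all $x\in D$ and $r>0$.
\end{lemma}
\pf By scaling, let $r=1$. Put $F=E\cap B(x,1)$ and $\eps=\frac12\wedge\frac\alpha{2d}$. By \eqref{e:free}, $\P_z(X_s\in F)\le C(s^{-d/\alpha}|F|)^\eps$ for all $z$. Using \eqref{e:free} again and the strong Markov property,
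$$
c|F|\le\E_x\int_0^1\1_F(X_s)\,ds\le\P_x(\tau_D\le1)\sup_z\int_0^1\P_z(X_s\in F)\,ds\le C\,\P_x(\tau_D\le1)|F|^\eps .
$$
Take $\theta=1-\eps$.
\qed

\begin{lemma}\label{l:density}
Suppose that $E$ is not polar and that, for some $C>0$ and every $t>0$,
\begin{equation}\label{e:linear}
\P_x(\tau_D\le t)\le Ct\,\kappa^D_\alpha(x)\qquad\text{for a.e. }x\in D .
\end{equation}
Let $E^*$ be the support of the measure $\1_E\,dx$. Then $E\setminus E^*$ is polar and $D^*:=\R^d\setminus E^*$ satisfies {\bf (E)}.
\end{lemma}
\pf Note that $|E\setminus E^*|=0$. Let $K\subset E\setminus E^*$ be compact, with hitting time $\sigma_K$. On a small neighborhood $O$ of $K$ the function $\kappa^D_\alpha$ is bounded, so $\P_x(\sigma_K\le t)\le Ct$ for a.e.\ $x\in O$. For $z\in K$ and $0<s<t$, the Markov property gives
$$
\P_z\big(X\text{ visits }K\text{ during }(s,t]\big)\le Ct+\P_z(X_s\notin O).
$$
Letting $s\to0$ and then $t\to0$, we see that $K$ has no regular points. Such a set is polar for $X$, cf.~\cite[Chapter VI]{BG}. Thus $E\setminus E^*$ is polar. In particular $|E|>0$.

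For $x\in D$ let $\ell(x):=\kappa^D_\alpha(x)^{-1/\alpha}$. By Lemma \ref{l:hitting}, \eqref{e:linear} and continuity in $x$,
\begin{equation}\label{e:omega}
\omega(x,r)\le C\,(r/\ell(x))^{\alpha/\theta},\qquad x\in D,\ r>0 .
\end{equation}
The definition of $\kappa^D_\alpha$ can be written as $1=c\int_0^\infty\omega(x,u\ell(x))\,u^{-1-\alpha}du$. By \eqref{e:omega} the integrand is at most $C(1\wedge u^{\alpha/\theta})u^{-1-\alpha}$, which is integrable because $\theta<1$. So at least half of the integral comes from a fixed interval $[1/c_1,c_1]$. It follows that
\begin{equation}\label{e:R}
\omega(x,R(x))\ge c_2,\qquad R(x):=c_1\ell(x),\qquad x\in D .
\end{equation}

Call a ball $B(z,s)$ \emph{thick} if $\omega(z,s)\ge c_3:=15^{-d}c_2/2$. We claim that there is $c_4\ge3$ with the following property: for each thick ball $B(z,s)$ there is a thick ball $B(z',s')$ with
$$
|z'-z|\le s,\qquad 2s\le s'\le c_4s .
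$$
Indeed, for $x\in D\cap B(z,s)$ we have $\omega(x,2s)\ge2^{-d}c_3$, so $R(x)\le c_4s$ by \eqref{e:omega}. If $R(x)\ge2s$ for some such $x$, take $B(x,R(x))$.

Otherwise the balls $B(x,R(x))$, $x\in D\cap B(z,s)$, lie in $B(z,3s)$. The Vitali covering lemma and \eqref{e:R} then give
$$
|E\cap B(z,3s)|\ge\frac{c_2}{5^d|B(0,1)|}\,|D\cap B(z,s)| .
$$
One of $D$ and $E$ fills at least half of $B(z,s)$, and $c_2\le|B(0,1)|$. In either case $B(z,3s)$ is thick. This proves the claim.

Let $z$ be a Lebesgue density point of $E$, and let $r>0$. Choose $s_0<r/2$ such that $B(z,s_0)$ is thick. The claim produces thick balls $B(z_j,s_j)$ with $|z_j-z|\le s_0+\dots+s_{j-1}\le s_j$. For some $j$ we have $2s_j\le r<2c_4s_j$. Then $B(z_j,s_j)\subset B(z,r)$, so $\omega(z,r)\ge(2c_4)^{-d}c_3$. Density points are dense in $E^*$, and hence $D^*$ satisfies {\bf (E)}.
\qed

\begin{thm}\label{t:geometry}
Let $D\subset\R^d$ be an open set whose complement is not polar. The following statements are equivalent.
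\begin{itemize}
\item[\rm (i)] $(P_t^D)$ is obtained from a symmetric Markovian semigroup via a $\beta$-stable subordinator with some $\beta<1$. That is, $Q^{D,\gamma}$ is Markovian for some $\gamma>1$.
\item[\rm (ii)] There is an open set $D^*\supset D$ satisfying {\bf (E)} and {\bf (T)} such that $D^*\setminus D$ is polar.
\end{itemize}
\end{thm}
\pf Adding a polar set to $D$ does not change $A_D$.

\smallskip\noindent
(ii)$\Rightarrow$(i). We may assume $D=D^*$. Fix $x\in D$, and by scaling let $\delta_D(x)=1$. For $t\le1$ put $\eps=t^{1/(2\alpha)}/2$. By \eqref{e:free} and {\bf (T)},
$$
\P_x\big(X_t\in D,\ \delta_D(X_t)<\eps\big)\le Ct\eps^{\sigma_0}.
$$
If $\tau_D\le t$ and $\delta_D(X_t)\ge\eps$, then the process moves by at least $\eps$ after time $\tau_D$. By the strong Markov property and \eqref{e:free}, this has probability at most $Ct\cdot t\eps^{-\alpha}$. Thus
$$
\P_x(\tau_D\le t,\ X_t\in D)\le C(1\wedge t^{1+a}),\qquad t>0,\qquad a:=\frac12\wedge\frac{\sigma_0}{2\alpha}.
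$$
Let $1<\gamma\le(1+\frac a2)\wedge\frac{1+\gamma_*}2$. Then $w_D(x)\le c_1$, and $\kappa^D_{\alpha\gamma}(x)\ge c_2$ by {\bf (E)}, where $c_1,c_2$ depend neither on $x$ nor on $\gamma$. Moreover $\sigma\le\sigma_0$, so \eqref{e:g-upper} and {\bf (T)} give the integrability required in Proposition \ref{p:criterion}. Since $\Gamma(-\gamma)\to\infty$ as $\gamma\downarrow1$, that proposition shows that $Q^{D,\gamma}$ is Markovian for $\gamma$ close to $1$.

\smallskip\noindent
(i)$\Rightarrow$(ii). We may assume $1<\gamma<\gamma_*$. Let $T$ be the $1/\gamma$-stable subordinator and $0\le u\in C_c^\infty(D)$. The function $m(s):=\|u\|_1-\|Q^{D,\gamma}_su\|_1$ is continuous and non-decreasing, and $m(0)=0$. By \eqref{e:subord},
$$
(h_t,u)=\E\,m(T_t)=\int_0^\infty\P(T_t>s)\,dm(s)\asymp\int_0^\infty(1\wedge ts^{-1/\gamma})\,dm(s),
$$
with constants depending only on $\gamma$. Hence $(h_t,u)/t\le C(h_{t'},u)/t'$ for $t'<t$. Letting $t'\to0$ and using \eqref{e:h}, we get \eqref{e:linear}. By Lemma \ref{l:density} we may replace $D$ by $D^*$ and assume {\bf (E)}.

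By {\bf (E)} and Lemma \ref{l:hitting}, $h_t(x)\ge c$ for $t\ge(2\delta_D(x))^\alpha$. Together with \eqref{e:g-upper} this gives $g_D\asymp\delta_D^{-\sigma}$. By Proposition \ref{p:excessive}, $g_D$ has an excessive version. The exit distribution of $X$ from $B(x,r)$, started at $x$, has a density that is at least $cr^\alpha|y-x|^{-d-\alpha}$ outside the ball. Taking $r=\delta_D(x)/2$, we obtain for a.e.\ $x\in D$
$$
\delta_D(x)^{-\sigma}\ge c\,\delta_D(x)^\alpha\int_{D\setminus B(x,r)}\frac{\delta_D(y)^{-\sigma}}{|x-y|^{d+\alpha}}\,dy .
$$
On $B(x,r)$ we have $\delta_D\ge r$. So {\bf (T)} holds with $\sigma_0=\sigma$ for a.e.\ $x$, and by Fatou's lemma for every $x\in D$.
\qed

\begin{remark}{\rm
Let $D$ be a bounded $\kappa$-fat open set satisfying the local exterior volume condition of \cite[Section 5]{KSV}, for example a bounded Lipschitz open set. The covering argument in Lemma \ref{l:density}, applied to the balls $B(x,2\delta_D(x))$, gives {\bf (E)} for small $r$. Boundedness of $D$ gives it for the remaining $r$.

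The set $\partial D$ is porous, so its Assouad dimension is less than $d$, cf.~\cite{Lu}. Hence there is $\eps>0$ such that $|\{y\in D\cap B(z,r):\delta_D(y)<s\}|\le C(s/r)^\eps r^d$ for $z\in\partial D$ and $0<s<r$. Summing over dyadic annuli gives {\bf (T)} for $\sigma_0<\eps$. So in all these sets $X^D$ is a subordinate process. On the other hand, the complement of a closed ball violates {\bf (E)} for large $r$.
}\end{remark}

\section{Failure of positivity in the case of $\gamma>\gamma_*$}\label{s:failure}

\begin{thm}\label{t:failure}
Let $d\ge1$, $\alpha\in(0,2)$ and $\gamma>\gamma_*$. There is a bounded open set $D\subset\R^d$ with smooth boundary for which $Q^{D,\gamma}$ is not positivity preserving.
\end{thm}
\pf Every open set is an increasing union of bounded smooth open sets. By Lemma \ref{l:limit}, it therefore suffices to find any open set in which positivity fails. If $\gamma>2/\alpha$, take $D=\R^d$, since $\exp(-|\xi|^{\alpha\gamma})$ is not a characteristic function. There remains the case $\alpha<1$, $\gamma>2$.

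Let $E$ be a compact set of Hausdorff dimension in $(d-\alpha,d)$. Then $|E|=0$, and $E$ is not polar by Frostman's theorem. Let $D=\R^d\setminus E$, and suppose that $Q^{D,\gamma}$ is positivity preserving. Choose $0\le u\in C_c^\infty(D)$ with $(h_{1/2},u)>0$. For large $|y|$, the function $v=u(\cdot-y)$ belongs to $C_c^\infty(D)$ and its support is disjoint from that of $u$. Constants below do not depend on $y$.

The function $F(t)=(P^D_tu,v)$ is $C^2$ on $[0,\infty)$, and $F(0)=0$. Since $|E|=0$ and $2\alpha<2$,
\begin{equation}\label{e:second}
|F''(0)|=|(A_Du,A_Dv)|=\big|\big((-\Delta)^\alpha u,v\big)\big|\le C|y|^{-d-2\alpha}.
\end{equation}
Let $\beta=1/\gamma<1/2$ and $q(s)=(Q^{D,\gamma}_su,v)\ge0$. By \eqref{e:subord}, \eqref{e:G}, \eqref{e:small-beta} and monotone convergence, $F'(0)=\int_0^\infty q(s)\nu_\beta(s)\,ds$ and
$$
F'(0)-\frac{F(t)}t=\int_0^\infty q(s)\nu_\beta(s)\big(1-G_\beta(ts^{-\beta})\big)\,ds .
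$$
Divide by $t$ and let $t\to0$. Fatou's lemma gives
$$
|G_\beta'(0)|\int_0^\infty q(s)\nu_\beta(s)s^{-\beta}ds\le\tfrac12|F''(0)| .
$$
Now take $t=1$. Since $G'_\beta(0)\ne0$ and $1-G_\beta(r)\le Cr$, we get from \eqref{e:second} that
\begin{equation}\label{e:upper}
F'(0)-F(1)\le C|y|^{-d-2\alpha}.
\end{equation}

On the other hand, $F'(0)=-(Au,v)=\lim_{t\to0}(P_tu,v)/t$. This is at least $(P_1u,v)$, by Theorem \ref{t:harnack}(i) applied in $\R^d$. By the strong Markov property, \eqref{e:free} and compactness of $E$,
\begin{align*}
F'(0)-F(1)&\ge\big((P_1-P^D_1)u,v\big)\\
&\ge\int_Du(x)\,\E_x\big[P_{1-\tau_D}v(X_{\tau_D});\ \tau_D\le1/2\big]\,dx\ \ge\ c\,(h_{1/2},u)\,|y|^{-d-\alpha}.
\end{align*}
For large $|y|$ this contradicts \eqref{e:upper}.
\qed

\end{document}
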